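\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\nc}{\newcommand}
\nc{\la}{\lambda}\nc{\al}{\alpha}\nc{\om}{\omega}\nc{\ve}{\varepsilon}\nc{\T}{\otimes}
\nc{\bG}{\mathbf G}\nc{\bB}{\mathbf B}\nc{\bU}{\mathbf U}\nc{\bT}{\mathbf T}
\nc{\bY}{\mathbf Y}\nc{\bZ}{\mathbf Z}\nc{\tG}{\widetilde{\mathbf G}}\nc{\tZ}{\widetilde{\mathbf Z}}
\nc{\bW}{\mathbb W}\nc{\TT}{\mathbb T}\nc{\ZZ}{\mathbb Z}\nc{\QQ}{\mathbb Q}
\nc{\PP}{\mathbb P}\nc{\bA}{\mathbb A}\nc{\cO}{\mathcal O}\nc{\cP}{\mathcal P}
\nc{\Ind}{\operatorname{Ind}}\nc{\Ext}{\operatorname{Ext}}\nc{\Hom}{\operatorname{Hom}}
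\nc{\gr}{\operatorname{gr}}\nc{\Mat}{\mathbf{Mat}}\nc{\pf}{\mathrm{pf}}

\begin{document}

\title{Peter-Weyl and Howe theorems for $p$-adic groups in natural characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The integral points of a simple group over a $p$-adic field form a perfect group scheme in characteristic $p$, the arithmetic counterpart of a current group. We develop the theory of Weyl modules for this group. We prove a Peter-Weyl theorem, both for the group and for all its double cosets in the loop group, and a Howe duality. We also prove the freeness of global Weyl modules and the BGG reciprocity. In contrast with current groups, the trivial module has higher self-extensions.
\end{abstract}

\maketitle

\section*{Introduction}

The algebraic Peter-Weyl theorem decomposes the functions on a complex simple group $G$ into the bimodules $V_\la\T V_\la^*$. In positive characteristic Donkin and Koppinen replaced the direct sum by a filtration \cite[II.4.20]{J}. Feigin, Khoroshkin and Makedonskyi \cite{FKhM} found the analogue for the current group $G(\mathbb C[[t]])$ and for matrices over $\mathbb C[[t]]$. There each layer is a tensor product of two global Weyl modules over their highest weight algebra. The result rests on the freeness of global Weyl modules \cite{CP,FL,N} and on the BGG reciprocity \cite{CI}. The theory has since been extended to Iwahori groups \cite{FKMO} and to higher level \cite{K2}; see \cite{BN} for a quantum version.

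All these works concern power series. In this paper we replace power series by $p$-adic integers. Let $O$ be a complete discrete valuation ring of characteristic zero with uniformizer $\varpi$, fraction field $K$, and algebraically closed residue field $k$ of characteristic $p$. We put no restriction on $p$ or on the ramification. An element of $O$ has a unique expansion $\sum[x_n]\varpi^n$ with \emph{digits} $x_n\in k$. The digits of the matrix entries and their $p$-power roots are coordinates on a perfect group scheme $\bG$ with $\bG(k)=G(O)$. This group underlies the Witt vector affine Grassmannian \cite{Z,BS}. Its modules restrict to smooth mod $p$ representations of $G(\ZZ_p)$.

The dominant weights of $\bG$ form the set $X_+=\bigoplus\ZZ[1/p]_{\ge0}\,\om_i$. To $\la\in X_+$ we attach a simple module $L(\la)$, dual local and global Weyl modules $W_\la^\vee\subset\bW_\la^\vee$, the right versions $W_\la^{o\vee}\subset\bW_\la^{o\vee}$, and a highest weight coalgebra $C_\la$. We write $\square$ for the cotensor product, the operation dual to the tensor product over the algebra $C_\la^*$.

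\begin{thma}{\rm (Theorem \ref{PW} below)}
The algebra $k[\bG]$ has a filtration by subbimodules with an isomorphism of bimodules and of algebras
\[
\gr k[\bG]\simeq\bigoplus_{\la\in X_+}\bW_\la^\vee\,\square_{C_\la}\bW_\la^{o\vee}.
\]
The same holds for the closure of every double coset $\bG\varpi^\nu\bG$ in the loop group.
\end{thma}

\begin{thmb}{\rm (Theorem \ref{Howe} below)}
For $m\ge n$ the functions on $m\times n$ matrices over $O$ have a filtration whose layers are the cotensor products of the dual global Weyl modules of $GL_m$ and $GL_n$, indexed by the sequences $\la_1\ge\dots\ge\la_n\ge0$ in $\ZZ[1/p]$.
\end{thmb}

For current algebras such filtrations come from a highest weight structure. Our third theorem shows that most of this structure survives, but not all of it.

\begin{thmc}{\rm (Theorems \ref{free} and \ref{H3} below)}
\begin{enumerate}
\item The groups $\Ext^\bullet_\bG(L(\mu),\bW_\la^\vee)$ and $\Ext^\bullet_\bG(L(\mu),W_\la^\vee)$ vanish unless $\mu\ge\la$.
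\item The comodule $\bW_\la^\vee$ is cofree over $C_\la$, with cogenerators $W_\la^\vee$.
\item The injective hull of $L(\mu)$ is filtered by the modules $\bW_\la^\vee$ with multiplicities $[W_\la^\vee:L(\mu)]$.
\item $\Ext^3_\bG(k,k)\ne0$.
\end{enumerate}
\end{thmc}

Along the way we show that the functions on the $p$-adic basic affine space are generated by the digits of the Pl\"ucker coordinates (Corollary \ref{Plucker}).

The known proofs do not carry over. The ring $O$ has no loop rotation, the weight spaces are infinite-dimensional, and the dominant weights have infinite descending chains. So one can neither compare characters nor induct on weights. We work instead in a one-parameter degeneration of $O$ to $k[[t]]$, whose total space is graded. We use Demazure functors to push each cohomology class to arbitrarily high degree, which forces it to vanish.

Several ingredients are borrowed. Families joining mixed and equal characteristic are used in \cite{Ba,NV}. Computing extensions by adjunction of Demazure functors goes back to \cite{vdK} and, for current algebras, to \cite{FKM}. The periodicity of global Weyl modules under these functors is due to Kato \cite{K1}. Representations of perfect reductive groups are studied in \cite{CW}. To our knowledge Weyl modules for $\bG$ have not been studied before.

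We point out the limits of the results. They concern the perfect group, not its non-perfect Greenberg models. The multiplicities in Theorem C may be infinite. We do not compute the extensions for $\mu=\la$.

Section \ref{Notation} sets up the Weyl modules, the degeneration and the Demazure functors. Theorems A, B and C are proved in Sections \ref{SecPW}, \ref{SecHowe} and \ref{SecBGG} respectively.

\section{Notation and background}\label{Notation}

\subsection{Notation}
Let $G$ be a simple simply connected Chevalley group of rank $r$, with maximal torus $T$ and Weyl group $W$. Let $B=TU$ be the Borel subgroup of the \emph{negative} roots, and let $U^+$ be opposite to $U$. We denote the simple roots by $\al_i$, the fundamental weights by $\om_i$ and the highest root by $\theta$. The invariant form is normalized by $|\theta|^2=2$.

Put $X=\bigoplus\ZZ[1/p]\om_i$ and write $\la=\sum\la_i\om_i$. We write $\mu\le\la$ if $\la-\mu$ is a nonnegative combination of simple roots. For dominant weights $\mu<\la$ implies $|\mu|<|\la|$. We fix a total order $\preceq$ on $X$ which is compatible with addition and refines $\le$.

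Let $E_i$ be the Weyl module over $\ZZ$ with lowest weight vector $e_i$ of weight $-\om_i$. The orbit of the line through $e_i$ is a closed embedding of a partial flag scheme into $\PP(E_i)$ \cite[II.8.5]{J}.

\subsection{$p$-adic groups}
For a perfect $k$-algebra $R$ put $W_O(R)=W(R)\T_{W(k)}O$. For an affine $O$-scheme $Y$ of finite type, the functor $R\mapsto Y(W_O(R))$ is a perfect affine scheme, denoted by the bold letter $\bY$. A \emph{polynomial in digits} is allowed to have exponents in $\ZZ[1/p]_{\ge0}$.

All schemes in characteristic $p$ below, including $\PP^1$ and $G/B$, are perfect. They are therefore reduced, and we check identities and inclusions on geometric points.

Modules are rational, and groups act on functions by $(gf)(x)=f(g^{-1}x)$. The Teichm\"uller map $a\mapsto[a]$ embeds the perfect torus $T^\pf$ in $\bG$, so modules have weights in $X$. The reduction $g\mapsto\bar g$ from $\bG$ to $G^\pf$ has pro-unipotent kernel. Hence the simple $\bG$-modules are the simple $G^\pf$-modules $L(\mu)$, $\mu\in X_+$ \cite[\S5]{CW}. They are finite-dimensional.

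\subsection{Weyl modules}
Let $N$ be a $\bT$-module on which $T^\pf$ acts by the weight $\la$. We put
\[
\Ind N=\{h\in k[\bG]\T N:\ h(g\tau u)=\tau^{-1}h(g)\text{ for }\tau\in\bT,\ u\in\bU\}.
\]
The dual local and global Weyl modules are
\[
W^\vee_\la=\Ind k_\la,\qquad
\bW^\vee_\la=\{f\in k[\bG]:\ f(g[a]u)=\la(a)^{-1}f(g)\text{ for }a\in T^\pf,\ u\in\bU\}.
\]
The right module $\bW_\la^{o\vee}$ is defined by $f(u[a]g)=\la(a)^{-1}f(g)$, $u\in\bU^+$, and $W_\la^{o\vee}$ is defined similarly. The Chevalley anti-involution exchanges the left and right versions.

We use the coordinates $\tau_i=\om_i(\tau)^{-1}$ on $T$, so that $\tau e_i=\tau_ie_i$. Let $C_\la\subset k[\bT]$ be the space of polynomials in digits which are homogeneous of degree $\la_i$ in the digits of $\tau_i$, for each $i$. It is a cocommutative subcoalgebra, and its only simple comodule is $k_\la$.

\begin{lem}\label{ind}
{\rm (a)} All weights of $\Ind N$ are $\le\la$. Evaluation at $1$ is injective on the weight space $\la$. For $\mu\ne\la$ one has $\Hom(L(\mu),\Ind N)=0$.

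{\rm (b)} $\bW_\la^\vee=\Ind C_\la$. In particular, $\bW^\vee_\la=0$ unless $\la\in X_+$.
\end{lem}
\begin{proof}
(a) Since $\bU^+\bB$ is dense in $\bG$, the module $\Ind N$ embeds in $k[\bU^+]\T N$. The nonconstant monomials on $\bU^+$ have negative weights, and the $\bU^+$-invariants are $1\T N$.

(b) We must show that $\tau\mapsto f(g\tau)$ lies in $C_\la$ for $f\in\bW_\la^\vee$. Restrict a left translate of $f$ to the $i$-th subgroup $\mathbf{SL}_2$. By $\bU$-invariance we get a function on the pairs $(x,y)\in O^2$ with $(x_0,y_0)\ne(0,0)$. The complement has codimension two in a perfect affine space, so the function is a polynomial in digits. On a coordinate axis this says that $f(g\tau)$ contains no negative power of the zeroth digit of $\tau_i$.
\end{proof}

Thus $\bW_\la^\vee$ is a $C_\la$-comodule under right translations, and $\Ind N=\bW_\la^\vee\,\square_{C_\la}N$ for every $C_\la$-comodule $N$. We put
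\[
\TT_\la=\bW_\la^\vee\,\square_{C_\la}\bW_\la^{o\vee}
=\{f\in\bW_\la^\vee\T\bW_\la^{o\vee}:\ f(g_1\tau,g_2)=f(g_1,\tau g_2)\text{ for }\tau\in\bT\}.
\]

\subsection{Degeneration to the current group}
Let $S=k[\hbar^{1/p^\infty}]$. For a perfect $S$-algebra $R$ put
\[
\cO(R)=W_O(R)[[t]]/(\varpi-[\hbar]t).
\]
This ring is $t$-adically complete, has no $t$-torsion, and $\cO(R)/t=R$. Hence its elements have unique expansions $\sum[x_n]t^n$. It equals $W_O(R)$ for $\hbar=1$ and $R[[t]]$ for $\hbar=0$. If $R$ is a field, it is a complete discrete valuation ring.

The functor $R\mapsto Y(\cO(R))$ is a perfect affine $S$-scheme $\widetilde\bY$. The substitutions $t\mapsto[c]t$, $\hbar\mapsto c\hbar$ define a grading on its coordinate ring $S[\widetilde\bY]$, with
\[
\deg\hbar=1,\qquad\deg x_n=n.
\]
All degrees lie in $\ZZ[1/p]_{\ge0}$. Every module over $S$ below is graded. Setting $\hbar=1$ is an exact functor on such modules. Since $S$ is a union of principal ideal domains, torsion-free modules are flat and $\mathrm{Tor}^S_{\ge2}=0$.

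By smoothness of $G$, the graded scheme $\tG$ is the product of $G^\pf$ with a perfect affine space over $S$ whose coordinates have positive degrees. So $S[\tG]$ is a free $S$-module, and every $\tG$-module is a union of submodules finitely generated over $S$. Lemma \ref{ind}(a) holds over $S$ with the same proof.

\subsection{Demazure functors}
Let $I\subset\tG$ be the preimage of $B$. We record the degree of a weight vector as a multiple of a symbol $\delta$, so that weights lie in $X\oplus\ZZ[1/p]\delta$. Put $\al_0=\delta-\theta$. The root element $x_\al([c]t^n)$ has root $\al-n\delta$, so $I$ corresponds to the negative affine roots.

Let $P_0,\dots,P_r\supset I$ be the minimal parahoric subgroups of the loop group $R\mapsto G(\cO(R)[1/t])$. They are the $\cO(R)$-points of the smooth Bruhat-Tits group schemes over $\ZZ_p[t]$ \cite[\S4]{PZ}. Each $P_i$ is affine and flat over $S$. The reductive quotient gives an $I$-torsor $P_i\to\PP^1_S$ which is trivial on the two standard charts.

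For $\ve\in\ZZ[1/p]$ the affine Weyl group acts on weights \emph{at level $\ve$}. The reflections $s_1,\dots,s_r$ act as usual, and
\[
s_0(\eta)=\eta-(\ve-\langle\eta,\theta^\vee\rangle)\al_0.
\]
This action preserves the quantity
\begin{equation}\label{form}
|\bar\eta|^2+2\ve\deg\eta,
\end{equation}
where $\bar\eta$ is the $X$-component of $\eta$. At level zero the translation $t^\nu$ acts by $\eta\mapsto\eta-\langle\eta,\nu\rangle\delta$.

Let $C(I,N)$ be the cobar complex which computes $H^\bullet(I,N)$, and let $S_\eta$ be the free $I$-module of rank one and weight $\eta$. Fix a weight $\zeta$ of $T$ with $\langle\zeta,\theta^\vee\rangle=1$. For a bounded below complex $N$ of $I$-modules put
\[
D_iN=C(I,S[P_i]\T N),\qquad D_0^\ve N=S_{\ve\zeta}\T D_0(S_{-\ve\zeta}\T N),\qquad D_i^\ve=D_i\ \ (i\ne0).
\]
Thus $D_i$ is the derived induction to $P_i$ followed by restriction to $I$. These functors preserve quasi-isomorphisms and termwise flatness. We write $\deg N$ for the infimum of the degrees occurring in the cohomology of $N$.

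\begin{lem}\label{Dem}
Let $M,N$ be bounded below complexes of $I$-modules, with $M$ termwise flat.
\begin{enumerate}
\item[(a)] $C(I,M\T D_i^\ve N)\simeq C(I,D_i^{-\ve}M\T N)$.
\item[(b)] $\deg C(I,M\T N)\ge\deg M+\deg N$.
\item[(c)] Let $V$ be a finite-dimensional $G^\pf$-module placed in degree zero. Then
\[
\deg D^\ve_{i_1}\cdots D^\ve_{i_\ell}(V\T S)\ge\min\deg u(\eta).
\]
Here $\eta$ runs over the weights of $V$, and $u$ runs over the products of subwords of $s_{i_1}\cdots s_{i_\ell}$, acting at level $\ve$.
\item[(d)] If $N$ is a $\tG$-module, then $H^\bullet(\tG,N)=H^\bullet(I,N)$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) For $\ve=0$ both sides are the cobar complex of $I\times I$ with coefficients in $M\T S[P_i]\T N$, up to the inversion of $P_i$. The general case follows by twisting.

(b) Use the K\"unneth formula over $S$ and the fact that $S$ and $S[I]$ are nonnegatively graded.

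(c) Let $N$ be a module. The two charts of $\PP^1$ give a two-term \v Cech complex quasi-isomorphic to $D_i^\ve N$. The sections on the first chart have weights $\eta-a\al_i$, and those on the second have weights $s_i(\eta')+b\al_i$. Here $\eta,\eta'$ are weights of $N$ and $a,b\ge0$.

The group $H^0$ embeds in both spaces of sections, so each of its weights has both forms. The group $H^1$ is a quotient of the polar parts on either chart, so each of its weights has both forms with $a,b<0$. Therefore every affine function $\varphi$ satisfies
\[
\inf\varphi(H^\bullet(D_i^\ve N))\ge\min\{\inf\varphi(N),\ \inf(\varphi\circ s_i)(N)\},
\]
where the infima are taken over weights. The inequality extends to the cohomology of complexes by a spectral sequence. Now iterate, starting with $\varphi=\deg$.

(d) This follows from $R\Gamma(G/B,\cO)=k$, as in \cite[II.4.7]{J}.
\end{proof}

The next lemma computes the Demazure functors geometrically. Let $U_{\pm\al_i}\subset P_i$ be the root subgroups. For instance, $U_{\al_0}=x_{-\theta}(t^{-1}\cO)$.

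\begin{lem}\label{P1}
Let $P_i$ act on a perfect ind-scheme, and let $Z$ be a closed $I$-stable subscheme. Assume that every geometric point of $Z$ is fixed by an $I$-conjugate of $U_{\al_i}$ or of $U_{-\al_i}$. Then $P_iZ$ is closed, and the map $m:P_i\times^IZ\to P_iZ$ satisfies $Rm_*\cO=\cO$. In particular, $D_iS[Z]\simeq S[P_iZ]$ if $P_iZ$ is affine.
\end{lem}
\begin{proof}
The source of $m$ is the closed subscheme $\{(gI,y):g^{-1}y\in Z\}$ of the product of $\PP^1$ with the ambient space. Hence $P_iZ$ is closed. By assumption, a geometric fibre of $m$ is a nonempty closed subset of $\PP^1$ stable under the unipotent radical of a Borel subgroup of $PGL_2$. So it is a point or the whole line.

Over an affine open subset of $P_iZ$, the product with $\PP^1$ is covered by two affine charts and has $H^1(\cO)=0$. Hence its closed subschemes also have $H^{>0}(\cO)=0$. Finally, $m$ is universally closed with connected geometric fibres, so $\operatorname{Spec}m_*\cO\to P_iZ$ is a universal homeomorphism. Between perfect schemes such a map is an isomorphism \cite[Lemma 3.8]{BS}.
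\end{proof}

\section{Peter-Weyl theorem for $p$-adic groups}\label{SecPW}

\subsection{Cones over the flag variety}
Let $F_1,\dots,F_r$ be free $O$-modules of finite rank. Let $Y\subset\prod F_i$ be a closed subscheme stable under multiplication of each component by arbitrary scalars. Define
\[
Z=\{(ge_i\T z_i)_{i=1}^r:\ g\in G,\ z\in Y\}\subset\prod E_i\T F_i .
\]
This is the image of a proper map from $G\times^BY$, where $b\cdot z=(\om_i(b)^{-1}z_i)$. So $Z$ is closed, and we give it the reduced structure. A subscript $\la$ on $k[\bY]$, $k[\bZ]$ or $S[\tZ]$ denotes the part of degree $\la_i$ in the digits of the $i$-th component, for each $i$.

\begin{lem}\label{points}
Every geometric point $y$ of $\tZ$ has the form $(ge_i\T z_i)$ with $g\in\tG$ and $z\in\widetilde\bY$. It satisfies the assumption of Lemma \ref{P1} for every $P_i$.
\end{lem}
\begin{proof}
Let $y\in Z(\cO)$, where $\cO=\cO(\kappa)$ and $\kappa$ is an algebraically closed field. The nonzero components of $y$ determine lines in the corresponding $E_i$. They form a point of a partial flag scheme over $\cO[1/t]$. This point extends to $\cO$ by properness and lifts to $g\in G(\cO)$ by smoothness. The vectors $ge_i$ are primitive, so $y_i=ge_i\T z_i$ with $z_i$ integral. Moreover $z\in Y(\cO)$, since $Y$ is stable under scalings.

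By the Bruhat decomposition $g\in b\dot w B(\cO)$ for some $b\in I$ and $w\in W$. So $y$ is fixed by $b\dot wU(\cO[1/t])\dot w^{-1}b^{-1}$. This group contains the $b$-conjugate of one of $U_{\pm\al_i}$.
\end{proof}

\begin{prop}\label{van}
Let $\la,\mu\in X_+$ and $\la\not\le\mu$. Then $\Ext^\bullet_\bG(L(\mu),k[\bZ]_\la)=0$.
\end{prop}
\begin{proof}
Let $\nu$ be a dominant element of the coroot lattice. Let $s_{i_1}\cdots s_{i_\ell}$ be a reduced word for the longest element of $Wt^\nu W$. The products of its subwords lie in the double cosets $Wt^{\nu'}W$ with dominant $\nu'\le\nu$. On geometric points,
\begin{equation}\label{cartan}
P_{i_1}\cdots P_{i_\ell}=\bigcup_{\nu'\le\nu}\tG\,t^{\nu'}\tG .
\end{equation}

Let $Z_\ell\subset\tZ$ be the image of the closed embedding $(y_i)\mapsto(t^{\langle\om_i,\nu\rangle}y_i)$. This embedding shifts the digits, so
\begin{equation}\label{shift}
\deg S[Z_\ell]_\la\ge\langle\la,\nu\rangle .
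\end{equation}
Define $Z_{j-1}=P_{i_j}Z_j$ for $j=\ell,\dots,1$. Every weight $\eta$ of $E_i$ satisfies $\langle\eta,\nu'\rangle\ge-\langle\om_i,\nu\rangle$. By \eqref{cartan}, all points of $Z_j$ therefore have integral coordinates, that is, $Z_j\subset\tZ$. Moreover $Z_0=\tZ$, because
\[
(ge_i\T z_i)=g\,t^\nu\cdot(t^{\langle\om_i,\nu\rangle}e_i\T z_i).
\]
By Lemmas \ref{P1} and \ref{points} each $Z_j$ is closed, and $S[\tZ]\simeq D_{i_1}\cdots D_{i_\ell}S[Z_\ell]$. This is compatible with the scalings of the components.

Put $M=L(\mu)^*\T S$. Parts (d) and (a) of Lemma \ref{Dem} give
\[
H^\bullet(\tG,M\T S[\tZ]_\la)\simeq H^\bullet\bigl(I,(D_{i_\ell}\cdots D_{i_1}M)\T S[Z_\ell]_\la\bigr).
\]
An element of $Wt^{-\nu'}W$ sends a weight of $L(\mu)^*$ to a weight of degree at least $-\langle\mu,\nu\rangle$. By Lemma \ref{Dem}(b),(c) and \eqref{shift}, the right hand side lives in degrees $\ge\langle\la-\mu,\nu\rangle$.

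The left hand side does not depend on $\nu$. Since $\la\not\le\mu$, the number $\langle\la-\mu,\nu\rangle$ can be made arbitrarily large. So the cohomology vanishes, and it remains to set $\hbar=1$.
\end{proof}

\begin{thm}\label{cone}
Pullback along $(g,z)\mapsto(ge_i\T z_i)$ is an isomorphism $k[\bZ]_\la\simeq\Ind k[\bY]_\la$.
\end{thm}
\begin{proof}
The pullback lands in $\Ind k[\bY]_\la$, and it is injective by Lemma \ref{points}. Let $e_i^*$ be the weight covector dual to $e_i$, and let $\Pi\in k[\bY]_\la$ be written as a polynomial in digits. The function $y\mapsto\Pi((e_i^*\T1)y_i)$ has weight $\la$, and the value of its pullback at $g=1$ is $\Pi$.

By Lemma \ref{ind}(a), the cokernel $Q$ of the pullback has only weights $<\la$. If $Q\ne0$, it contains some $L(\mu)$ with $\mu<\la$. But in the exact sequence
\[
\Hom(L(\mu),\Ind k[\bY]_\la)\to\Hom(L(\mu),Q)\to\Ext^1(L(\mu),k[\bZ]_\la)
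\]
the outer terms vanish by Lemma \ref{ind}(a) and Proposition \ref{van}.
\end{proof}

Take $Y=\bA^r$, so that $k[\bY]_\la=C_\la$. Lemma \ref{ind}(b) gives the following statement.

\begin{cor}\label{Plucker}
The module $\bW_\la^\vee$ consists of the polynomials of multidegree $\la$ in the digits of the coordinates of $ge_1,\dots,ge_r$. Its weight space $\la$ is $C_\la$. If $\la\not\le\mu$, then $\Ext^\bullet_\bG(L(\mu),\bW_\la^\vee)=0$.
\end{cor}

\begin{rem}
For $Y=\bA^r$ the module $S[\tZ]_\la$ is torsion-free by Lemma \ref{points}, hence flat. An acyclic complex of flat $S$-modules stays acyclic at $\hbar=0$, so the proof of Theorem \ref{cone} applies to that fibre too. Thus $\bW_\la^\vee$ is a flat deformation of the dual global Weyl module of the perfected current group $G(k[[t]])$.
\end{rem}

\subsection{The filtration}
Let $\nu$ be a dominant element of the coroot lattice. Let $R_\nu$ be the algebra of functions on $\bG\varpi^\nu\bG$ which are polynomials in the digits of elements of $K[G]$. It is the coordinate ring of the closure of this double coset, and $R_0=k[\bG]$. For $F\in R_\nu$ we have a finite expansion
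\begin{equation}\label{expand}
F(g_1[a]^{-1}\varpi^\nu g_2)=\sum_{\mu\in X}F_\mu(g_1,g_2)\,\mu(a),\qquad g_1,g_2\in\bG,\ a\in T^\pf .
\end{equation}
Let $\mathcal F_{\preceq\la}$ consist of those $F$ for which only $\mu\preceq\la$ occur, and define $\mathcal F_{\prec\la}$ similarly. These subbimodules form a multiplicative filtration. Every $F\ne0$ has a nonzero image in exactly one layer $\mathcal F_{\preceq\la}/\mathcal F_{\prec\la}$.

\begin{thm}\label{PW}
The maps $F\mapsto F_\la$ give an isomorphism of $\bG$-bimodules and of algebras
\[
\gr R_\nu\simeq\bigoplus_{\la\in X_+}\TT_\la .
\]
Every element of $\TT_\la$ has a lift $F$ such that only weights $\mu\le\la$ occur in \eqref{expand}.
\end{thm}
\begin{proof}
The map $F\mapsto F_\la$ on $\mathcal F_{\preceq\la}$ is a bimodule map with kernel $\mathcal F_{\prec\la}$. These maps are compatible with products. We check that the image lies in $\TT_\la$. Put $h=[a]^{-1}\varpi^\nu$. For a positive root $\al$ we have
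\[
x_{-\al}(c)\,h=h\,x_{-\al}(c'),\qquad h\,x_\al(c)=x_\al(c')\,h,\qquad c'=[\al(a)^{-1}]\varpi^{\langle\al,\nu\rangle}c .
\]
The digits of $c'$ are multiples of $\al(a)^{-1}$. So replacing $g_1$ by $g_1x_{-\al}(c)$, or $g_2$ by $x_\al(c)g_2$, changes \eqref{expand} only in weights $\prec\la$. Hence $F_\la$ is invariant under $\bU\times\bU^+$. The conditions involving $\bT$ hold because $\bT$ commutes with $h$.

We now prove surjectivity. Let $E_i^o\subset(E_i\T\QQ)^*$ be the right Weyl module generated by $e_i^*$. Let $Y\subset\prod E_i^o$ be the cone of the points $(\tau_ie_i^*g)$, with $g\in G$ and arbitrary scalars $\tau_i$. The right version of Corollary \ref{Plucker} says that $k[\bY]_\la=\bW_\la^{o\vee}$. So $\TT_\la=\Ind k[\bY]_\la$. By Theorem \ref{cone}, every $f\in\TT_\la$ has the form
\[
f(g_1,g_2)=\Pi\bigl((g_1e_i\T e_i^*g_2)_i\bigr),
\]
where $\Pi$ is a polynomial of multidegree $\la$ in the digits of the coordinates on $\prod E_i\T E_i^o$.

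Regard $E_i\T E_i^o\T O$ as a lattice in $\operatorname{End}(E_i\T K)$. Extend $\Pi$ to points with coordinates in $K$ by using their digits of nonnegative index. Put
\[
F(g)=\Pi\bigl((\varpi^{\langle\om_i,\nu\rangle}g|_{E_i})_i\bigr)\in R_\nu .
\]
Decomposing $E_i$ into weight spaces, we get
\[
\varpi^{\langle\om_i,\nu\rangle}(g_1hg_2)|_{E_i}
=[\om_i(a)]\Bigl(g_1e_i\T e_i^*g_2+\sum_{\beta>0}[\beta(a)^{-1}]\,w_{i,\beta}(g_1,g_2)\Bigr),
\]
where the $w_{i,\beta}$ do not depend on $a$. The digits of the expression in brackets are polynomials in the variables $\al_j(a)^{-1}$. Their constant terms are the digits of $g_1e_i\T e_i^*g_2$. Hence $F(g_1hg_2)$ equals $\la(a)f(g_1,g_2)$ plus terms of weights $\mu<\la$.
\end{proof}

\section{Howe duality for $p$-adic groups}\label{SecHowe}

Let $m\ge n\ge1$ and $\la\in\ZZ[1/p]^n$. For a diagonal matrix $a$ of size $n$ put $a^\la=\prod a_i^{\la_i}$. The dual global Weyl modules for the general linear groups are
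\begin{align*}
\bW_\la^\vee(m)&=\{f\in k[\Mat_{m\times n}]:\ f(x[a]u)=a^\la f(x)\},\\
\bW_\la^{o\vee}(n)&=\{f\in k[\Mat_{n\times n}]:\ f(u^\top[a]y)=a^\la f(y)\}.
\end{align*}
Here $u$ runs over the upper unitriangular $n\times n$ matrices over $O$. Their cotensor product $\TT_\la(m,n)$ consists of the $f\in\bW_\la^\vee(m)\T\bW_\la^{o\vee}(n)$ with $f(x\tau,y)=f(x,\tau y)$ for all invertible diagonal $\tau$ over $O$.

For $F\in k[\Mat_{m\times n}]$ write $F(x[a]y)=\sum_\mu F_\mu(x,y)a^\mu$. We filter $k[\Mat_{m\times n}]$ by the lexicographically largest $\mu$ which occurs.

\begin{thm}\label{Howe}
The maps $F\mapsto F_\la$ give an isomorphism of algebras and of $\mathbf{GL}_m$-$\mathbf{GL}_n$-bimodules
\[
\gr k[\Mat_{m\times n}]\simeq\bigoplus_{\la_1\ge\dots\ge\la_n\ge0}\TT_\la(m,n).
\]
\end{thm}
\begin{proof}
Moving $u$ or $u^\top$ past $[a]$ multiplies its off-diagonal entries by ratios $[a_j/a_i]$ with $i<j$. As in Theorem \ref{PW}, it follows that the layer $\la$ embeds in $\TT_\la(m,n)$. It remains to determine the weights and to prove surjectivity.

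Suppose first that $m>n$. Take $G=SL_m$, and let $B$ be the group of upper triangular matrices. Then $E_i=\Lambda^i\ZZ^m$, and $ge_i$ is the wedge product of the first $i$ columns of $g$. Taking the first $n$ columns is a dominant map $\bG\to\Mat_{m\times n}$. It embeds $\bW_\la^\vee(m)$ in $\bW^\vee_{\la'}$, where
\[
\la'=\sum_{i\le n}(\la_i-\la_{i+1})\om_i,\qquad\la_{n+1}=0.
\]
Hence $\bW_\la^\vee(m)=0$ unless $\la_1\ge\dots\ge\la_n\ge0$. By Corollary \ref{Plucker}, its elements are polynomials in the digits of the wedges $x_1\wedge\dots\wedge x_i$ of the columns of $x$.

We apply this to the transpose of a function in $\bW_\la^{o\vee}(n)$, regarded as a function on $(n+1)\times n$ matrices which ignores the last row. It follows that the function is a polynomial in the digits of the wedges $y_1\wedge\dots\wedge y_i$ of the rows of $y$.

Put $F_i=\Lambda^iO^n$. Let $Y\subset\prod F_i$ be the cone of the points $(\tau_i\,y_1\wedge\dots\wedge y_i)$ with $y\in GL_n$. By the argument of Lemma \ref{points}, every geometric point of $\bY$ has this form over the integers. The points for which all $\tau_i$ are units are dense, and they come from matrices. Therefore $\bW_\la^{o\vee}(n)=k[\bY]_{\la'}$.

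Now $f\in\TT_\la(m,n)$ defines an element of $\Ind k[\bY]_{\la'}$. By Theorem \ref{cone},
\[
f(x,y)=\Pi\bigl((x_1\wedge\dots\wedge x_i\T y_1\wedge\dots\wedge y_i)_{i\le n}\bigr)
\]
for a polynomial in digits $\Pi$ of multidegree $\la'$. Put $F(x)=\Pi((\Lambda^ix)_{i\le n})$. By the Cauchy-Binet formula,
\[
\Lambda^i(x[a]y)=[a_1\cdots a_i]\bigl(x_1\wedge\dots\wedge x_i\T y_1\wedge\dots\wedge y_i+\cdots\bigr).
\]
Each omitted term is multiplied by the Teichm\"uller lift of a nonconstant monomial in the ratios $a_{j+1}/a_j$. So $F$ has leading term $a^\la f$.

Finally let $m=n$. Pull $f$ back along the map $\Mat_{(n+1)\times n}\to\Mat_{n\times n}$ which deletes the last row. Lift it as above, and restrict the lift to the matrices with zero last row.
\end{proof}

\section{Freeness and BGG reciprocity}\label{SecBGG}

\subsection{Local Weyl modules}
We prove a vanishing theorem for $W_\la^\vee$ by approximating it with Demazure modules whose level tends to zero.

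We use the following result on Witt vector affine flag varieties (\cite{BS}, \cite[\S3]{HZ}, \cite[\S3]{AGLR}). Let $d_0,\dots,d_r\in\ZZ[1/p]_{\ge0}$ be not all zero. Let $Fl$ be the partial flag variety of the parahoric subgroup generated by $I$ and the $P_i$ with $d_i=0$. Then $Fl$ is a union of perfections of projective varieties. It has an ample line bundle whose pullback to each curve $P_i/I$ has degree $d_i$.

\begin{prop}\label{local}
Let $\la,\mu\in X_+$ and $|\mu|<|\la|$. Then $\Ext^\bullet_\bG(L(\mu),W_\la^\vee)=0$.
\end{prop}
\begin{proof}
Let $\ve\in\ZZ[1/p]$ be positive, and regard $\la$ as a weight of degree zero. Let $w=s_{i_1}\cdots s_{i_\ell}$ be a reduced word for the shortest element such that $\xi=w^{-1}\la$ is dominant at level $\ve$. This means that the numbers
\[
d_0=\ve-\langle\xi,\theta^\vee\rangle,\qquad d_i=\langle\xi,\al_i^\vee\rangle\quad(i\ne0)
\]
are nonnegative. Since $\la$ is dominant, $w$ is the shortest element of $Ww$. The same then holds for all prefixes of the word. Put
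\[
\mathcal N=D^\ve_{i_1}\cdots D^\ve_{i_\ell}S_\xi,\qquad\cP_\ve=C(I,S[\tG]\T\mathcal N),\qquad N_\ve=H^0(\cP_\ve).
\]
The complex $\cP_\ve$ computes the cohomology of a line bundle $\mathcal L$ on the Bott-Samelson scheme
\[
\Sigma=\tG\times^IP_{i_1}\times^I\dots\times^IP_{i_\ell}/I .
\]
Let $\widetilde W\subset S[\tG]$ be defined over $S$ in the same way as $W_\la^\vee$. We divide the proof into four steps.

\emph{Step 1: a degree bound.} There is a constant $c$, depending only on $G$, such that for every $\mu\in X_+$
\begin{equation}\label{bound}
H^\bullet(\tG,L(\mu)^*\T\cP_\ve)\text{ lives in degrees }\ge\frac{|\la|^2-|\mu|^2-c^2\ve^2}{2\ve}.
\end{equation}
Indeed, by Shapiro's lemma and Lemma \ref{Dem}(a), this cohomology equals
\[
H^\bullet\bigl(I,\ D^{-\ve}_{i_\ell}\cdots D^{-\ve}_{i_1}(L(\mu)^*\T S)\T S_\xi\bigr).
\]
By Lemma \ref{Dem}(c) and the invariance of \eqref{form} at level $-\ve$, the first factor has degree at least $-|\mu|^2/2\ve$. The invariance of \eqref{form} at level $\ve$ gives $\deg\xi=(|\la|^2-|\bar\xi|^2)/2\ve$. Finally $|\bar\xi|\le c\ve$, since $\bar\xi/\ve$ lies in the closed fundamental alcove. Lemma \ref{Dem}(b) now gives \eqref{bound}.

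\emph{Step 2: $N_\ve$ embeds in $\widetilde W$ and contains its weight space $\la$.} Regard a section $\phi$ of $\mathcal L$ as a function on $\tG\times P_{i_1}\times\dots\times P_{i_\ell}$, and put $f(g)=\phi(g,\dot s_{i_1},\dots,\dot s_{i_\ell})$. The map $\phi\mapsto f$ is injective: the word is reduced, so the points $(g,\dot s_{i_1},\dots,\dot s_{i_\ell})$ fill a dense open subset of $\Sigma$.

Every prefix $w'$ is shortest in $Ww'$, so $\dot w'^{-1}\widetilde\bB\dot w'\subset I$. Hence an element $b\in\widetilde\bB$ can be moved through all the factors, which gives $f(gb)=\la(\bar b)^{-1}f(g)$. Since $w\xi=\la$ has degree zero, the embedding $N_\ve\subset\widetilde W$ preserves degrees.

Put $\xi_j=s_{i_j}\cdots s_{i_\ell}\xi$ and $\xi_{\ell+1}=\xi$. The line bundle on $P_{i_j}/I$ which defines $D^\ve_{i_j}S_{\xi_{j+1}}$ has nonnegative degree, because the word is reduced. Its lowest weight section spans an $I$-submodule $S_{\xi_j}$. By descending induction $S_\la\subset H^0(\mathcal N)$. So $N_\ve$ contains the sections of the line bundle $\la$ on $G/B$, and in particular a nonzero vector of weight $\la$ and degree zero. By Lemma \ref{ind}(a), this vector generates the weight space $\la$ of $\widetilde W$ over $S$.

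\emph{Step 3: a finitely generated submodule $V\subset\widetilde W$ lies in $N_\ve$ for all small $\ve$.} Let $V$ be generated over $S$ in degrees $\le d$. Suppose that its image $V'$ in $\widetilde W/N_\ve$ is nonzero. The lowest graded piece of $V'$ has some degree $d'\le d$. The coaction on this piece involves only the degree zero part $k[G^\pf]$ of $S[\tG]$. So the piece contains a simple module $L(\mu')$, and we get a nonzero element of degree $d'$ in $H^0(\tG,L(\mu')^*\T\widetilde W/N_\ve)$.

By Step 2 we have $\mu'<\la$, so $H^0(\tG,L(\mu')^*\T\widetilde W)=0$. We thus obtain a nonzero element of degree $d'$ in
\[
H^1(\tG,L(\mu')^*\T N_\ve)\subset H^1(\tG,L(\mu')^*\T\cP_\ve).
\]
But $\mu'$ belongs to the finite set of $T^\pf$-weights of $V$, and $|\mu'|<|\la|$. For small $\ve$ this contradicts \eqref{bound}.

\emph{Step 4: at $\hbar=1$ the map $N_\ve\to\cP_\ve$ is a quasi-isomorphism.} We work in this fibre. The scheme $\Sigma$ is a tower of $\PP^1$-bundles with sections over $G/B$. A line bundle on it is therefore determined by its degrees on the Schubert curves of $G/B$ and on the $\ell$ curves $P_{i_j}/I$. On such a curve of type $i$ the bundle $\mathcal L$ has degree $d_i$. So $\mathcal L$ is the pullback of the ample bundle above under the product map $\pi:\Sigma\to Fl$.

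We claim that $R\pi_*\cO=\cO_{\pi(\Sigma)}$. Replacing $G/B$ by a Bott-Samelson resolution does not change this direct image. The resulting map is a composite of maps, each of which is locally a base change of $P_i\times^IZ'\to P_iZ'$ for a closed $I$-stable subvariety $Z'\subset Fl$. By the Bruhat decomposition, Lemma \ref{P1} applies to these maps. This proves the claim.

The cohomology of an ample bundle on a perfect projective scheme is the direct limit of the cohomology of its $p^n$-th powers on a model of finite type. It vanishes in positive degrees by Serre's theorem. Hence $H^{>0}(\Sigma,\mathcal L)=0$.

To finish, take a homogeneous class in $H^\bullet(\tG,L(\mu)^*\T\widetilde W)$. By Step 3, for all small $\ve$ it comes from a class of the same degree in $H^\bullet(\tG,L(\mu)^*\T N_\ve)$. By \eqref{bound}, for small $\ve$ the latter class maps to zero in $H^\bullet(\tG,L(\mu)^*\T\cP_\ve)$. By Step 4 it vanishes at $\hbar=1$. Since setting $\hbar=1$ is exact, the proposition follows.
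\end{proof}

\subsection{Applications}
Let $J(\mu)$ be the injective hull of $L(\mu)$. It is a direct summand of $k[\bG]$, and we give it the filtration induced from Theorem \ref{PW}.

\begin{thm}\label{free}
Let $\la,\mu\in X_+$.
\begin{enumerate}
\item[(a)] One has $\bW_\la^\vee\simeq W_\la^\vee\T C_\la$ as $C_\la$-comodules.
\item[(b)] If $\la\not\le\mu$, then $\Ext^\bullet_\bG(L(\mu),\bW_\la^\vee)=\Ext^\bullet_\bG(L(\mu),W_\la^\vee)=0$.
\item[(c)] The layer $\la$ of $J(\mu)$ is a direct sum of $[W_\la^\vee:L(\mu)]$ copies of $\bW_\la^\vee$.
\end{enumerate}
\end{thm}
\begin{proof}
(a) Write $C=C_\la$. This coalgebra has a single simple comodule, of dimension one. So an injective comodule is cofree on its socle, and a comodule $M$ is injective as soon as $\Ext^1_C(k_\la,M)=0$. The socle of $\bW_\la^\vee$ over $C$ is $W_\la^\vee$.

We compute $Q=\Ext^1_C(k_\la,\bW_\la^\vee)$ by cotensoring with $0\to k_\la\to C\to C/k_\la\to0$. This gives an exact sequence of $\bG$-modules
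\[
0\to\bW_\la^\vee/W_\la^\vee\to\Ind(C/k_\la)\to Q\to0 .
\]
By Lemma \ref{ind}(a) and Corollary \ref{Plucker}, all weights of $Q$ are $<\la$. Let $\mu'<\la$ be dominant. By Lemma \ref{ind}(a), the space $\Hom(L(\mu'),Q)$ embeds in $\Ext^1(L(\mu'),\bW_\la^\vee/W_\la^\vee)$. This group lies between $\Ext^1(L(\mu'),\bW_\la^\vee)$ and $\Ext^2(L(\mu'),W_\la^\vee)$ in a long exact sequence. These two vanish by Corollary \ref{Plucker} and Proposition \ref{local}. Hence $Q=0$.

(b) The first vanishing is Corollary \ref{Plucker}. By (a) the functor $\Ind$ is exact on $C$-comodules. Applying it to a cofree resolution of $k_\la$, we get a resolution of $W_\la^\vee$ by direct sums of copies of $\bW_\la^\vee$. This gives the second vanishing.

(c) We have $J(\mu)=e\,k[\bG]$ for a primitive idempotent $e$ of the dual algebra $k[\bG]^*$, acting by right translations. It preserves the filtration. By Theorem \ref{PW} the layer $\la$ of $J(\mu)$ is $\Ind(e\bW_\la^{o\vee})$.

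By the right version of (a), the comodule $e\bW_\la^{o\vee}$ is a summand of a cofree one. Hence it is isomorphic to $C\T eW_\la^{o\vee}$, and the layer is $\bW_\la^\vee\T eW_\la^{o\vee}$. The idempotent $e$ has rank one on the right module corresponding to $L(\mu)$ and kills the other simple modules. Applying the Chevalley anti-involution, we get $\dim eW_\la^{o\vee}=[W_\la^\vee:L(\mu)]$.
\end{proof}

\subsection{Cohomology of the trivial module}
The modules whose only weight is zero form a semisimple subcategory. In a highest weight category in the sense of \cite{FKhM}, its embedding would be fully faithful on derived categories. For $\bG$ this fails, because of the $p$-adic regulator classes.

\begin{thm}\label{H3}
Let $\mathfrak g$ be the Lie algebra of $G$ over $\QQ$. If $H^n(\mathfrak g)\ne0$, then $H^n(\bG,k)\ne0$. In particular, $H^3(\bG,k)\ne0$.
\end{thm}
\begin{proof}
Let $n>0$, and let $I^+\subset\bG$ be the preimage of $U$. By Lemma \ref{Dem}(d), $H^n(\bG,k)$ is the weight zero part of $H^n(I^+,k)$. Let $\Omega$ be a nonzero bi-invariant $n$-form on $G$ with integer coefficients. Its class in $H^n(\mathfrak g)$ is nonzero.

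We first recall the van Est cocycle. Use the root and torus coordinates of the big cell on the formal group of $G$, and let $u*g$ be the result of multiplying all coordinates of $g$ by $u$. Put
\[
c(g_1,\dots,g_n)=\int_{[0,1]^n}\psi^*\Omega,\qquad
\psi(u)=u_1*\bigl(g_1\,(u_2*(g_2\cdots(u_n*g_n)))\bigr).
\]
This is a power series over $\QQ$ which is invariant under conjugation by $T$. It is a cocycle by the Stokes formula, and its lowest order term is $\Omega/n!$. In a term of $\psi^*\Omega$ of degree $d$ in the $g_j$, the coefficient is a polynomial over $\ZZ$ of degree at most $d$ in each $u_j$. So integration creates denominators at most $(d+1)^n$, and $c$ converges on the open unit $p$-adic polydisc.

Let $h$ be the Coxeter number and $K'=K(\varpi^{1/h})$. Conjugation by $\rho^\vee(\varpi^{-1/h})$ preserves $\Omega$ and maps $I^+$ into the polydisc of radius $|\varpi|^{1/h}$. Pull $c$ back along this map, apply a $K$-linear projection $K'\to K$ which fixes $1$, and multiply by a power of $p$. We obtain a $T^\pf$-invariant cocycle $c'$ on $I^+$. It is given by a restricted power series over $O$, so its digits are regular functions. Its lowest order term is a nonzero rational multiple of $\Omega$.

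Suppose that $H^n(\bG,k)=0$. Then the zeroth digit of $c'$ is the coboundary of an invariant regular cochain $b_0$. Subtract the coboundary of $[b_0]$, divide by $\varpi$, and repeat. We get $c'=db$, where $b=\sum[b_j]\varpi^j$ is a continuous $O$-valued cochain.

Restrict to a small open subgroup $H\subset G(\ZZ_p)\cap I^+(k)$, and apply a continuous $\QQ_p$-linear projection $K\to\QQ_p$ which fixes $1$. We obtain an analytic cocycle on $H$ which is a continuous coboundary. By Lazard's theorem, analytic and continuous cohomology of $H$ with coefficients in $\QQ_p$ agree \cite[V.2.3.10]{L}. Differentiation of cochains induces a map from them to $H^\bullet(\mathfrak g)\T\QQ_p$ \cite[\S4]{HK}. Our cocycle maps to a nonzero multiple of the class of $\Omega$, which is a contradiction.
\end{proof}

\end{document}
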